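# The Witt class for PSL(2): a short proof of universality

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 20G10; Secondary 11E81.

*Key words and phrases.* Witt class, equicommutative extension, Bogomolov multiplier.

> ABSTRACT. We give an elementary proof of the theorem of Dymara and Januszkiewicz that compares the Witt class of $PSL(2,K)$ with the universal equicommutative class. We also reprove their Milnor–Wood theorem.

## Introduction

Three distinct points of the projective line over a field $K$ determine a one-dimensional quadratic form. This rule defines a class in $H^2(PSL(2,K),W(K))$, the Witt class (cf. [Ne], [TccI]). Dymara and Januszkiewicz showed in [TccII] that on $SL(2,K)$ it is universal among equicommutative classes. The main theorem of their sequel, [TccIII, Theorem 5.4], treats $PSL(2,K)$, where the answer depends on the Stufe of $K$.

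Their proof rests on the Matsumoto–Moore presentation of the Schur multiplier, on the theorem for $SL(2,K)$, and on explicit formulae for Moore's cocycle. The proof below uses none of these:

- we show that every equicommutative class with coefficients in $\mathbf Q/\mathbf Z$ is an image of the Witt class, by one argument valid for every Stufe (see Lemma 3.1, Proposition 3.2);
- we deduce the full comparison theorem, together with the coefficient group of the universal equicommutative class (see Theorem 5.1);
- independently, we reprove the Milnor–Wood theorem of [TccIII], without the arithmetic of Markov surfaces that enters through [TccII] (see Theorem 6.1).

The main point is that an equicommutative extension with divisible kernel splits, compatibly, over the triangular and the monomial subgroups. Its cocycle then becomes an alternating function of three points of the projective line, and the cocycle identity becomes Witt's relation. Apart from generalities on central extensions, we need only Witt's presentation of $W(K)$.

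Several ingredients are borrowed. Equicommutative extensions are the commutativity-preserving extensions of [Mor], and testing with $\mathbf Q/\mathbf Z$ is the viewpoint of [Bog]. The passage from four points of the line to Witt's relation is in [TccI, Section 7]. The closest work besides [TccII] and [TccIII] is homological. Mazzoleni's calculations [Maz] identify the quotient of $H_2SL(2,K)$ by the diagonal toral classes with $I^2(K)$ (cf. [Hut, Section 4]), and [MT] studies the spectral sequence of the action of $PSL(2,K)$ on the projective line. No spectral sequence is needed here. Other debts are noted where they occur.

The field $K$ is always infinite, of characteristic not $2$. We write $G=PSL(2,K)$ and $[x,y]=xyx^{-1}y^{-1}$.

## 1. Classes as homomorphisms.

We recall some standard facts (cf. [Brown, Chapter IV, §3]). A central extension $E\to G$ with kernel $A$ and a set-theoretic lift $\sigma\colon G\to E$ give a cocycle $c(g,h)=\sigma(g)\sigma(h)\sigma(gh)^{-1}$. Every class in $H^2(G,A)$ arises in this way.

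Being perfect, $G$ has a universal central extension $\widehat G\to G$, with kernel $H_2G=H_2(G,\mathbf Z)$. There is a unique homomorphism $\widehat G\to E$ over $G$. Restricting it to $H_2G$ gives an isomorphism, natural in $A$:
$$H^2(G,A)\simeq \operatorname{Hom}(H_2G,A),\qquad [c]\mapsto c_*. \tag{1.1}$$
The *Moore class* corresponds to the identity of $H_2G$, so $[c]$ is its image under $c_*$. The class $[c]$ reduces to a subgroup of $A$ exactly when that subgroup contains the image of $c_*$, and the reduction is then unique.

Let $\hat g$ denote any lift of $g$ to $\widehat G$. For commuting $g,h\in G$ the *toral class* $g\wedge h=[\hat g,\hat h]\in H_2G$ is independent of the lifts, and in additive notation
$$c_*(g\wedge h)=c(g,h)-c(h,g). \tag{1.2}$$
Let $G^{[,]}$ be the subgroup generated by the toral classes, and put $\mathrm{Eq}(G)=H_2G/G^{[,]}$. The toral classes of pairs that commute already as matrices generate a subgroup denoted $SL(2,K)^{[,]}$.

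The class $[c]$ and the extension $E$ are *equicommutative* if $c_*$ kills $G^{[,]}$. Equivalently:
$$\text{if } x,y\in E \text{ and } [x,y]\in A, \text{ then } [x,y]=1. \tag{1.3}$$
An equicommutative class is *universal* if every equicommutative class is its image under a unique coefficient homomorphism. By (1.1), this means that $c_*$ induces an isomorphism $\mathrm{Eq}(G)\to A$.

## 2. The Witt extension.

Let $[a]\in W(K)$ be the class of the form $ax^2$, and put $[0]=0$. Witt's presentation [MH, Lemma IV.1.1] says that the abelian group $W(K)$ has generators $[a]$, $a\in K^*$, and defining relations
$$[ab^2]=[a],\qquad [-a]=-[a],\qquad [a]+[b]=[a+b]+[ab(a+b)]\quad(a+b\ne0). \tag{2.1}$$
The even-dimensional forms make up the ideal $I(K)$. Its square $I^2(K)$ is additively generated by the elements $\langle\langle s,t\rangle\rangle=[1]-[s]-[t]+[st]$. Let $I^2_+(K)$ be the subgroup generated by $I^2(K)$ and $\langle1,1\rangle=2[1]$. The *Stufe* $s(K)$ is the least number of squares with sum $-1$, or $\infty$ if $-1$ is not a sum of squares.

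We use the same letter for a matrix in $SL(2,K)$ and for its class in $G$. Put
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad d(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad \omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
In $G$ we have the subgroups $U=\{u(t)\}$, $T=\{d(a)\}$, $B=UT$ and $N=T\cup\omega T$. The group $B$ is the stabiliser of $\infty\in\mathbf P^1(K)$. Moreover $G=B\sqcup B\omega B$ and $B\cap\omega B\omega^{-1}=T$. Fix $a_0\in K^*$ with $a_0^2\neq1$. Then
$$u(t)=[d(a_0),u(t')],\qquad\text{where } t'=t/(a_0^2-1). \tag{2.2}$$

The *Witt class* is the class of the cocycle
$$w(g,h)=[-g_{21}\,(gh)_{21}\,h_{21}]. \tag{2.3}$$
We shall study the homomorphism
$$\Psi=w_*\colon H_2G\to W(K).$$
The corresponding extension is $E_W=G\times W(K)$, with product $(g,p)(h,q)=(gh,\,p+q+w(g,h))$. Observe that $w(g,h)=0$ when one of $g,h,gh$ lies in $B$. Hence $B\times\{0\}$ is a subgroup, and $(k,0)^{-1}=(k^{-1},0)$. If $b$ is upper triangular and $g=kbk^{-1}$ as matrices, then
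$$(k,0)(b,0)(k,0)^{-1}=(g,w(kb,k^{-1}))=(g,[b_{11}g_{21}]). \tag{2.4}$$

Finally, we name some elements of $\widehat G$, with $t'$ as in (2.2):
$$\begin{gathered}
x_{12}(t)=[\widehat{d(a_0)},\widehat{u(t')}],\qquad x_{21}(t)=\hat\omega\,x_{12}(-t)\,\hat\omega^{-1},\\
w_{12}(t)=x_{12}(t)x_{21}(-t^{-1})x_{12}(t),\qquad h_{12}(t)=w_{12}(t)w_{12}(-1),\\
\{s,t\}=h_{12}(s)h_{12}(t)h_{12}(st)^{-1}.
\end{gathered} \tag{2.5}$$
Since $h_{12}(t)$ lies over $d(t)$, the elements $\{s,t\}$ and $h_{12}(-1)$ belong to $H_2G$.

The notation is the usual one when $\widehat G$ is identified with the Steinberg group [St, §7]. Indeed, the first line of (2.5) holds in that group, where $h_{12}(a)$ conjugates $x_{12}(t)$ to $x_{12}(a^2t)$, and $w_{12}(1)$ conjugates it to $x_{21}(-t)$. This identification serves only to match our statements with those of [TccIII].

## 3. The kernel of $\Psi$.

In this section $D=\mathbf Q/\mathbf Z$.

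**Lemma 3.1.**
*An equicommutative central extension $E\to G$ with kernel $D$ has a lift $\sigma$ such that*
$$\sigma(bgb')=\sigma(b)\sigma(g)\sigma(b'),\qquad \sigma(g^{-1})=\sigma(g)^{-1},\qquad\sigma(1)=1 \tag{3.1}$$
*for all $g\in G$ and $b,b'\in B$.*

Proof. A tilde denotes the preimage of a subgroup in $E$. By (1.3), the groups $\widetilde T$ and $\widetilde U$ are abelian.

*Step 1: splitting over $N$.* Let $\tilde\omega$ lift $\omega$. The map $t\mapsto[\tilde\omega,t]$ is an endomorphism of the abelian group $\widetilde T$. Its image $C$ is normalised by $\widetilde T$ and by $\tilde\omega$. These generate $\widetilde N$ and commute modulo $C$, so $\widetilde N/C$ is abelian.

Every element of $C$ is a single commutator, so $C\cap D=1$ by (1.3). Thus $D$ embeds in $\widetilde N/C$ and, being divisible, is a direct summand. The kernel of the resulting retraction $\widetilde N\to D$ projects isomorphically onto $N$. Let $\sigma\colon N\to E$ be the inverse homomorphism.

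*Step 2: splitting over $B$.* Let $t_0$ lift $d(a_0)$. The map $v\mapsto[t_0,v]$ is an endomorphism of $\widetilde U$. Its image $V$ meets $D$ trivially by (1.3), and projects onto $U$ by (2.2). It is normalised by $\widetilde T$, because $\widetilde T$ commutes with $t_0$. Hence $V\sigma(T)$ is a subgroup that projects isomorphically onto $B$. This extends $\sigma|_T$ to a homomorphism $\sigma\colon B\to E$.

*Step 3: the remaining elements.* Put $\sigma(b\omega b')=\sigma(b)\sigma(\omega)\sigma(b')$. Any other such expression of the same element has the form $(bt)\,\omega\,(tb')$ with $t\in T$. It gives the same value, since $\sigma(t)\sigma(\omega)\sigma(t)=\sigma(t\omega t)=\sigma(\omega)$ by Step 1. Now (3.1) holds because $\sigma|_B$ is a homomorphism and $\sigma(\omega)^2=1$. $\diamond$

Step 1 is the familiar argument for abelian-by-cyclic groups (cf. [Bog]). Lifting $U$ by commutators, and extending a lift along the Bruhat decomposition, are devices of Steinberg [St]. What matters here is that the lift can be made multiplicative on all of $N$.

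**Proposition 3.2.**
*Every equicommutative class in $H^2(G,D)$ is represented by $\varphi\circ w$ for some homomorphism $\varphi\colon W(K)\to D$.*

Proof. Take the corresponding extension, a lift $\sigma$ as in Lemma 3.1, and its cocycle $c$. The homogeneous form of $c$ is the $G$-invariant cocycle
$$F(g_0,g_1,g_2)=\sigma(g_0^{-1}g_1)\,\sigma(g_1^{-1}g_2)\,\sigma(g_2^{-1}g_0)\in D. \tag{3.2}$$
The product is central, so $F$ is invariant under cyclic permutations. By (3.1), it does not change when $g_i$ is replaced by $g_ib$ with $b\in B$. Thus $F$ is a function of three points of $G/B=\mathbf P^1(K)$. Also by (3.1), it is inverted by a transposition, and it is trivial when two of the points coincide.

Write $D$ additively and put $f(a)=F(\infty,0,a)$. Invariance under $U$ and $T$ gives
$$F(\infty,x,y)=f(y-x),\qquad f(ab^2)=f(a).$$
In particular $f(-a)=F(\infty,a,0)=-f(a)$. Let $a$, $b$, $a+b$ be non-zero. Invariance under $\omega\colon z\mapsto-1/z$ gives
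$$F(0,a,a+b)=f\Big(\frac1a-\frac1{a+b}\Big)=f(ab(a+b)).$$
The cocycle identity for the four points $\infty,0,a,a+b$ therefore reads
$$f(ab(a+b))-f(b)+f(a+b)-f(a)=0.$$
We have checked all the relations (2.1), so $[a]\mapsto f(a)$ defines a homomorphism $\varphi$.

If $g$ or $h$ lies in $B$, both $c(g,h)$ and $w(g,h)$ vanish. Otherwise
$$c(g,h)=F(g^{-1}\infty,\infty,h\infty)=f(g^{-1}\infty-h\infty)=f\Big(-\frac{(gh)_{21}}{g_{21}h_{21}}\Big)=\varphi(w(g,h)).\qquad\diamond$$

**Corollary 3.3.**
$\ker\Psi\subseteq G^{[,]}$.

Proof. Let $z\in H_2G\setminus G^{[,]}$. Homomorphisms to $\mathbf Q/\mathbf Z$ separate the elements of any abelian group, so some $\chi\colon H_2G\to D$ kills $G^{[,]}$ but not $z$. By (1.1) and Proposition 3.2 we have $\chi=\varphi\circ\Psi$. Hence $\Psi(z)\ne0$. $\diamond$

## 4. The values of $\Psi$.

**Proposition 4.1.**
*We have $\Psi(\{s,t\})=\langle\langle s,t\rangle\rangle$ and $\Psi(h_{12}(-1))=\langle1,1\rangle$. The image of $\Psi$ is $I^2_+(K)$.*

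Proof. We follow the elements (2.5) through the homomorphism $\widehat G\to E_W$. Since $B\times\{0\}$ is a subgroup, $x_{12}(t)$ goes to $(u(t),0)$. By (2.4), the image of $x_{21}(t)$ has second coordinate $[t]$. In each remaining multiplication a factor or the product lies over $B$, so second coordinates simply add. We obtain $-[t]$ for $w_{12}(t)$, then $[1]-[t]$ for $h_{12}(t)$, and $\langle\langle s,t\rangle\rangle$ for $\{s,t\}$. This proves both formulae, and shows that the image contains $I^2_+(K)$.

For the opposite inclusion it suffices, by (1.1), to show that $w$ is a coboundary modulo $I^2_+(K)$. In $W(K)/I^2_+(K)$ we have $2[1]=0$ and $[st]=[s]+[t]-[1]$. Consequently
$$-[t]=[-t]=[t],\qquad [rst]=[r]+[s]+[t]\qquad(r,s,t\in K^*). \tag{4.1}$$
We use Nekovář's cochain [Ne]: $n(g)=[g_{21}]$ for $g\notin B$, and $n(g)=[1]-[g_{11}]$ for $g\in B$. Modulo $I^2_+(K)$ it is well defined on $G$, and it satisfies $n(g^{-1})=n(g)$ and $n(gb)=n(bg)=n(g)+n(b)$ for $b\in B$. So $n(g)+n(h)-n(gh)$ vanishes when one of $g,h,gh$ lies in $B$, as does $w(g,h)$. In all other cases it equals $w(g,h)$ by (4.1). $\diamond$

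The Stufe enters only in the next statement. The link between anticommuting matrices and sums of two squares is that of [TccIII, Lemma 3.1]; we include a proof.

**Proposition 4.2.**
*The group $\Psi(SL(2,K)^{[,]})$ is zero. The group $\Psi(G^{[,]})$ is zero if $s(K)\ne2$, and equals $2W(K)$ if $s(K)=2$.*

Proof. Matrices $P,Q$ commute in $G$ when $PQ=\pm QP$. By (1.2) and (2.3),
$$\Psi(P\wedge Q)=\begin{cases}0&\text{if } PQ=QP,\\ 2w(P,Q)&\text{if } PQ=-QP.\end{cases} \tag{4.2}$$
This gives the first claim and the inclusion $\Psi(G^{[,]})\subseteq2W(K)$. If $s(K)=1$, then $2W(K)=0$ and we are done.

Suppose that $PQ=-QP$. Each of $P,Q$ is conjugate to its negative, hence traceless. So $P,Q,PQ$ have square $-I$ and anticommute pairwise, which gives
$$(xP+yQ+zPQ)^2=-(x^2+y^2+z^2)I.$$
The first columns of these three matrices are linearly dependent. Thus $xP+yQ+zPQ$ is singular for some $(x,y,z)\ne0$, and then $x^2+y^2+z^2=0$. It follows that $s(K)\le2$. This settles the case $s(K)>2$.

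If $s(K)=2$, write $-1=\gamma^2+\delta^2$, where necessarily $\gamma\delta\ne0$. For every $r\in K^*$ the matrices
$$P=\begin{pmatrix}\gamma&\delta/r\\ \delta r&-\gamma\end{pmatrix},\qquad Q=\begin{pmatrix}0&-1/r\\ r&0\end{pmatrix}$$
lie in $SL(2,K)$ and anticommute, and $w(P,Q)=[\gamma\delta r]$. The elements $2[\gamma\delta r]$ generate $2W(K)$. $\diamond$

## 5. The Witt class and $\mathrm{Eq}(PSL(2,K))$.

We can now prove [TccIII, Theorem 5.4]. The statement below also contains Corollary 3.6 and Theorems 4.3 and 4.5 of that paper.

**Theorem 5.1.**
*Let $K$ be an infinite field of characteristic not $2$. The Witt class of $G=PSL(2,K)$ has a unique reduction $w^+\in H^2(G,I^2_+(K))$, and the following hold.*

*a) The class $w^+$ is the image of the Moore class under the epimorphism*
$$\Psi\colon H_2G\longrightarrow H_2G/SL(2,K)^{[,]}\longrightarrow I^2_+(K),$$
*which sends $\{s,t\}$ to $\langle\langle s,t\rangle\rangle$ and $h_{12}(-1)$ to $\langle1,1\rangle$.*

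*b) If $s(K)\ne2$, then $w^+$ is the universal equicommutative class, and $\mathrm{Eq}(G)\simeq I^2_+(K)$. For $s(K)=1$ this group is $I^2(K)$.*

*c) If $s(K)=2$, then $w^+$ is not equicommutative. It becomes the universal equicommutative class on passing to the quotient*
$$I^2_+(K)\big/\big\langle\,\langle1,1\rangle,\ \langle\langle\eta,\eta\rangle\rangle\mid\eta\in K^*\big\rangle=I^2_+(K)/2W(K)\simeq I^2(K)/2I(K). \tag{5.1}$$
*In particular, $\mathrm{Eq}(G)\simeq I^2(K)/2I(K)$.*

Proof. The reduction and part a) follow from (1.1) and Propositions 4.1 and 4.2. By Corollary 3.3, the epimorphism $\Psi$ induces an isomorphism
$$\mathrm{Eq}(G)\simeq I^2_+(K)/\Psi(G^{[,]}).$$
So the image of $w^+$ in this quotient is the universal equicommutative class. Proposition 4.2 computes the denominator. This proves b), since $\langle1,1\rangle=0$ when $s(K)=1$.

Let $s(K)=2$. The signed determinant is trivial on $I^2(K)$, and on $2[1]$ it is the non-square $-1$. Hence $2[1]\notin I^2(K)$. In particular $2W(K)\ne0$, so $w^+$ is not equicommutative. The equality in (5.1) follows from $\langle\langle\eta,\eta\rangle\rangle=2[1]-2[\eta]$. Finally, $2W(K)$ is the union of $2I(K)\subseteq I^2(K)$ and its coset $2[1]+2I(K)$. Therefore $I^2(K)+2W(K)=I^2_+(K)$ and $I^2(K)\cap2W(K)=2I(K)$, which gives the isomorphism in (5.1). $\diamond$

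**Remark 5.2.**
Suppose that $-1$ is not a square. Then no non-trivial element of $T$ commutes with $\omega$, so the proof of Lemma 3.1 uses (1.3) only for lifts of commuting matrices. The argument of Corollary 3.3 then gives $\ker\Psi=SL(2,K)^{[,]}$. This is the additional universal property stated in [TccIII, Remark 5.5].

## 6. The range of the Witt class over a surface.

This section reproves [TccIII, Theorem 6.1] and is independent of Sections 3–5. The *norm* of $q\in W(K)$ is the least dimension of a form representing $q$.

**Theorem 6.1.**
*Consider flat $G$-bundles over a closed oriented surface of genus $g\ge1$.*

*a) Their Witt classes have norm at most $4g-2$.*

*b) Every element of $I^2_+(K)$ of norm at most $4g-4$ is the Witt class of such a bundle.*

We identify $q\in W(K)$ with $(1,q)\in E_W$. By Milnor's formula ([Mil]; cf. [TccII, Lemma 3.1]), a bundle with standard monodromies $A_i,B_i$ has Witt class $\prod_{i=1}^g[(A_i,0),(B_i,0)]$. So $q$ occurs in genus $g$ exactly when it is a product of $g$ commutators in $E_W$.

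As in [TccII], we shall in effect assemble the surface from one-holed tori and pairs of pants. One lemma supplies both kinds of piece.

Let $\Lambda=K^*\setminus\{\pm1\}$; this set meets every square class. For $\lambda\in\Lambda$ let $C_\lambda=C_{-\lambda}$ be the conjugacy class of $(d(\lambda),0)$ in $E_W$. Every matrix in $SL(2,K)$ of trace $\lambda+\lambda^{-1}$ is $SL(2,K)$-conjugate to $d(\lambda)$, so (2.4) gives
$$C_\lambda=\{(M,[\lambda M_{21}])\mid M\in SL(2,K),\ \operatorname{tr}M=\lambda+\lambda^{-1}\}. \tag{6.1}$$
This class contains $(d(\lambda),0)^{-1}$. Hence $C_\lambda=C_\lambda^{-1}$, and $C_\lambda C_\lambda$ consists of commutators.

**Lemma 6.2.**
*Let $\lambda,\mu,\nu\in\Lambda$, and let $p=[\alpha]+[\beta]$ with $\alpha\beta\in\pm\lambda\mu\nu K^{*2}$. Then $pC_\nu\subseteq C_\lambda C_\mu$.*

Proof. Changing the sign of $\nu$ if necessary, we may assume that $[\beta]=-[\alpha\lambda\mu\nu]$. Put
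$$L=\begin{pmatrix}\lambda&x\\0&\lambda^{-1}\end{pmatrix},\qquad M=\begin{pmatrix}\mu&0\\ \alpha\mu&\mu^{-1}\end{pmatrix}.$$
Choose $x$ so that $\operatorname{tr}LM=\lambda\mu+(\lambda\mu)^{-1}+\alpha\mu x$ equals $\nu+\nu^{-1}$. Since $(LM)_{21}=\alpha\mu/\lambda$, formula (6.1) gives
$$(L,0)\in C_\lambda,\qquad (M,[\alpha])\in C_\mu,\qquad (LM,-[\beta])\in C_\nu.$$
Now $(L,0)(M,[\alpha])=p\cdot(LM,-[\beta])$, and $C_\lambda C_\mu$ is invariant under conjugation. $\diamond$

Proof of Theorem 6.1. a) Milnor's product has $4g$ factors, each with second coordinate $0$. Each of the $4g-1$ multiplications contributes one value of $w$. The last value is zero, because the product lies over $1$.

b) We claim: *if $q$ is a diagonal form of dimension $4k-2$, and $\nu\in\Lambda$ lies in $\pm\det(q)K^{*2}$, then every element of $qC_\nu$ is a product of $k$ commutators.*

For $k=1$, apply Lemma 6.2 with $\lambda=\mu$. For $k>1$, split $q=q'+q''+p$ into forms of dimensions $4k-6$, $2$, $2$. Choose $\lambda,\mu\in\Lambda$ in the square classes of $\det q'$ and $\det q''$. Lemma 6.2 gives $qC_\nu\subseteq(q'C_\lambda)(q''C_\mu)$, and the claim follows by induction.

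Now let $q\in I^2_+(K)$ have norm at most $4g-4$. If $g=1$, then $q=0$ and the trivial bundle will do. Let $g\ge2$. Forms representing elements of $I^2_+(K)$ have even dimension and determinant in $\pm K^{*2}$, since this is true of the generators and of the hyperbolic plane. Adding hyperbolic planes, we can therefore write $q=q'+q''$ with dimensions $4g-6$ and $2$, and a single $\nu$ satisfies the hypothesis of the claim for both summands. For any $y\in C_\nu$, the element $q=(q'y)(q''y^{-1})$ is then a product of $(g-1)+1$ commutators. $\diamond$
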